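\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Derivative martingale of the BBM in dimension $1\le d\le\infty$]{Derivative martingale of the branching Brownian motion in dimension $1\le d\le\infty$: optimal conditions and rate of convergence}
\author{Claude}
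\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stasi\'nski, Berestycki and Mallein proved that the derivative martingale of a binary branching Brownian motion in $\R^d$, viewed as a function of the direction, converges weakly to a non-trivial integrable limit. We find the exact range of this theorem. Let $L$ be the number of offspring and $T$ a set of directions in a separable Hilbert space. The martingale converges in $L^1(\nu)$ to a non-trivial limit for every finite measure $\nu\neq0$ on $T$ if and only if $\E[L\log_+^2L]<\infty$ and $T$ has finite Gaussian width. In finite dimension this proves a conjecture of those authors.

When $\E[L\log_+^3L]<\infty$ we also obtain the exact rate of convergence in $\R^d$. The fluctuations are a $1$-stable white noise on the sphere, of size $t^{-1/2}$, with a logarithmic bias proportional to $d-2$.
\end{abstract}

\maketitle

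\section{Introduction}

Let $1\le d\le\infty$. A branching Brownian motion (BBM) in dimension $d$ starts with one particle at the origin. The coordinates of each particle perform independent standard Brownian motions. At rate $\beta$ a particle is replaced by an independent number of children, distributed as a random variable $L\in\{0,1,2,\dots\}$. We assume that $1<\E L<\infty$ and, as we may by scaling, that $\beta=1/(\E L-1)$. We write $\calN_t$ for the population at time $t$, $X_s(j)$ for the position at time $s\le t$ of the ancestor of $j\in\calN_t$, and $(\calG_t)$ for the natural filtration.

Let $\S$ be the unit sphere of $\R^d$, or of $\ell^2$ if $d=\infty$. For $\theta\in\S$ the projection $X_t(j)\cdot\theta=\sum_k X^k_t(j)\theta_k$ is a one-dimensional BBM. (If $d=\infty$ the series converges a.s., locally uniformly in $t$, and we take a jointly measurable version.) Its derivative martingale is
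\[
Z_t(\theta)=\sum_{j\in\calN_t}\big(\sqrt2t-X_t(j)\cdot\theta\big)e^{\sqrt2(X_t(j)\cdot\theta-\sqrt2t)} .
\]
We let $Z_\infty(\theta)$ be the limit of $Z_t(\theta)$ when it exists in $[0,\infty)$, and $0$ otherwise. For each fixed $\theta$ the limit exists a.s. \cite{LS,Kyp}. It is non-trivial if and only if \cite{YR,MS}
\begin{equation}\label{H2}\tag{H$_2$}
\E[L\log_+^2L]<\infty .
\end{equation}
If $\nu$ is a finite Borel measure on $\S$, Fubini's theorem shows that a.s. $Z_t\to Z_\infty$ $\nu$-almost everywhere. The difficulty is to integrate over $\theta$, because $Z_t(\theta)$ is signed and $\E Z_\infty(\theta)=\infty$. We write $\nu(F)=\int F\,\dd\nu$. When $d<\infty$, $\sigma$ is the surface measure and $\langle F,f\rangle=\sigma(Ff)$.

For $d<\infty$ and $L=2$, Stasi\'nski, Berestycki and Mallein \cite[Theorem~1.3]{SBM} proved that, for every bounded measurable $f$,
\begin{equation}\label{eq:SBM}
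\lim_{t\to\infty}\langle Z_t,f\rangle=\langle Z_\infty,f\rangle\quad\text{and}\quad 0<\langle Z_\infty,1\rangle<\infty\qquad\text{a.s.}
\end{equation}
They indicated that their proof extends to $\E[L\log_+^{2+\delta}L]<\infty$, and conjectured that the result holds under the optimal one-dimensional condition. Since then, the measure $Z_\infty\sigma$ has been shown to govern the extremal point process, by Berestycki, Kim, Lubetzky, Mallein and Zeitouni \cite{BKLMZ}, following \cite{KLZ}. Graham, Mytnik and Ryzhik \cite{GMR} have shown that for $d\ge2$ the function $Z_\infty$ is unbounded on every open set, and is not in $L^{(d-1)/(d-2)}(\sigma)$. These works concern binary branching, finite $d$ and the measure $\sigma$. To our knowledge, no rate of convergence in \eqref{eq:SBM} is known for $d\geq2$.

\medskip

Our main result says exactly when a statement like \eqref{eq:SBM} is true. The Gaussian width of $T\subset\S$ is
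\[
w(T)=\sup_{F\subset T\text{ finite}}\E\Big[\max_{\theta\in F}G\cdot\theta\Big],
\]
where $G$ has independent standard normal coordinates.

\begin{theorem}\label{thm:main}
Let $1\le d\le\infty$ and let $T$ be a non-empty Borel subset of $\S$. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{H2} holds and $w(T)<\infty$.
\item[(b)] For every non-zero finite Borel measure $\nu$ on $T$, almost surely on survival,
\[
0<\nu(Z_\infty)<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\int|Z_t-Z_\infty|\,\dd\nu=0 .
\]
\end{enumerate}
If \eqref{H2} fails, then $\nu(Z_\infty)=0$ a.s. for every $\nu$. If \eqref{H2} holds and $w(T)=\infty$, then there is a probability measure $\nu$ on $T$ such that $\nu(Z_\infty)=\infty$ a.s. on survival.
\end{theorem}

Since $w(\S)\le\sqrt d$, the conjecture of \cite{SBM} follows.

\begin{corollary}
Let $d<\infty$. Then \eqref{eq:SBM} holds on survival if and only if \eqref{H2} holds. In that case it remains true with $\sigma$ replaced by any non-zero finite Borel measure.
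\end{corollary}

Theorem~\ref{thm:main} also covers the BBM in any separable Banach space. Linear functionals of unit variance are unit vectors of the Cameron--Martin space, and a set of them which is bounded in the dual norm has finite width. On the other hand, compactness of $T$ is not enough. If $(e_n)$ is orthonormal and $a_n\downarrow0$, the set $\{e_0\}\cup\{(1-a_n^2)^{1/2}e_0+a_ne_n:n\ge1\}$ is compact, and it has finite width only when $a_n=O((\log n)^{-1/2})$.

For a single measure, with no geometric assumption, the only obstruction to convergence is the obvious one.

\begin{theorem}\label{thm:dich}
Let $1\le d\le\infty$, assume \eqref{H2}, and let $\nu$ be a finite Borel measure on $\S$. Either $\nu(Z_\infty)=\infty$ a.s. on survival, or a.s. $\nu(Z_\infty)<\infty$ and $Z_t\to Z_\infty$ in $L^1(\nu)$.
\end{theorem}

We now turn to the rate of convergence in \eqref{eq:SBM}. In dimension one, Maillard and Pain \cite{MP} found $1$-stable fluctuations of order $t^{-1/2}$ under the assumption
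\begin{equation}\label{H3}\tag{H$_3$}
\E[L\log_+^3L]<\infty .
\end{equation}
Conditionally on the BBM, let $\mathcal S$ be the independently scattered, totally skewed $1$-stable random measure on $\S$ (see \cite[Chapter~3]{ST}) such that, for bounded measurable $f\ge0$,
\[
\E\big[e^{-\mathcal S(f)}\,\big|\,\calG_\infty\big]=\exp\big(\pi^{-1/2}\langle Z_\infty,f\log f\rangle\big).
\]

\begin{theorem}\label{thm:rate}
Let $2\le d<\infty$ and assume \eqref{H3}. As $t\to\infty$,
\begin{equation}\label{eq:L1rate}
\frac{\sqrt t}{\log t}\int|Z_t-Z_\infty|\,\dd\sigma\longrightarrow\frac{d}{2\sqrt\pi}\langle Z_\infty,1\rangle\qquad\text{in probability.}
\end{equation}
Moreover, for every bounded measurable $f$,
\begin{equation}\label{eq:fluct}
\sqrt t\,\langle Z_\infty-Z_t,f\rangle-\frac{(d-2)\log t+c_d}{2\sqrt\pi}\,\langle Z_\infty,f\rangle\longrightarrow\mathcal S(f)\qquad\text{in law,}
\end{equation}
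jointly for finitely many $f$ and jointly with the BBM. Here $c_d=c_1+(d-1)(1-\log\pi)$, and $c_1$ depends only on the law of $L$.
\end{theorem}

In a fixed direction the coefficient of $\log t$ is $-1$ by \cite{MP}, so \eqref{eq:fluct} cannot be obtained by integrating the one-dimensional result. Rare directions contribute a further $d-1$. In the plane the two terms cancel and the rate in \eqref{eq:SBM} is $t^{-1/2}$. For $d\ge3$ the bias has the opposite sign to the one seen in a typical direction. The same number $d-2$ appears in the upper envelope of the maximal displacement found in \cite{GMR}.

We do not study here whether \eqref{H3} is necessary in Theorem~\ref{thm:rate}. For a given $\nu$ in infinite dimension we obtain a sufficient condition and a necessary condition for $\nu(Z_\infty)<\infty$, which match at the level of sets, but not an explicit criterion.

\section{Proof strategy}

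In \cite{SBM}, a particle is discarded in direction $\theta$ when its projection crosses a curve chosen above the maximal displacement. This needs a bound which is uniform over all directions. We use a barrier adapted to $\nu$ instead. A particle is discarded when its total contribution
\[
h_t(j)=\int e^{\sqrt2X_t(j)\cdot\theta-2t}\,\nu(\dd\theta)
\]
to the integrated additive martingale reaches $e^a$. By Doob's inequality, for large $a$ it is likely that nobody is discarded, whatever the dimension.

The many-to-one lemma then leads to a Brownian motion with a random drift $\sqrt2\,\Theta$, where $\Theta$ has law $\nu$. Along this path, $-\log h_t$ is a one-dimensional Brownian motion plus the information $I_t$ that the path reveals about $\Theta$. For $\nu=\sigma$ one has $I_t\approx\frac{d-1}2\log t$, which recovers the curve of \cite{SBM}. In general what matters is the convergence of $\int^\infty I_t\,t^{-3/2}\dd t$, and this is decided by the Gaussian width. The link between the width and Bayesian estimation of a Gaussian mean is the subject of Zadik's recent work \cite{Zad}.

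The second tool is the product $\prod_j\omega(h_t(j))$, where $\omega$ is the critical travelling wave in exponential coordinates. In dimension one this is the classical multiplicative martingale \cite{LS,Kyp}. In general it is a supermartingale, and its compensator is explicit: it measures the rate at which information is gained. Composing a travelling wave with a solution of the linearised equation is a known way to build sub-solutions of the F-KPP equation, see \cite{Zla}. Finiteness of the compensator gives Theorem~\ref{thm:dich} and the necessity part of Theorem~\ref{thm:main}. Its asymptotic behaviour gives Theorem~\ref{thm:rate}, through a conditional transform as in \cite[Section~2]{MP}.

Section~\ref{sec:BM} contains the estimates on a single path. Theorems~\ref{thm:main} and~\ref{thm:dich} are proved in Section~\ref{sec:BBM}, and Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. The positive constants $c,C$ may change from line to line.

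\section{Brownian motion with an unknown drift}\label{sec:BM}

\subsection{The posterior law of the drift}

Let $\nu$ be a non-zero finite measure on $\S$. To a trajectory $(x_t)$ we attach
\[
V_t(\theta)=2t-\sqrt2\,x_t\cdot\theta,\quad h_t=\nu(e^{-V_t}),\quad U_t=-\log h_t,\quad I_t(\theta)=U_t-V_t(\theta).
\]
The measure $\mu_t=e^{I_t}\nu$ is a probability measure on $\S$. We write $b_t$ for its barycentre and $q_t=1-|b_t|^2$ for its variance. Along a Brownian trajectory, $h_t$ and $b_t$ are continuous by dominated convergence. It\^o's formula and the stochastic Fubini theorem give
\begin{equation}\label{eq:dh}
\dd h_t=h_t\big(\sqrt2\,b_t\cdot\dd x_t-\dd t\big).
\end{equation}

In the rest of this section $\nu$ is a probability measure. Under $\Q$, let $\Theta$ have law $\nu$, let $B$ be an independent $d$-dimensional Brownian motion, and set $\xi_t=B_t+\sqrt2t\,\Theta$. We write $\Q_\theta$ for the law given $\Theta=\theta$, and use the same symbols for expectations. The functionals above are evaluated on $\xi$, and $V_t,I_t$ stand for $V_t(\Theta),I_t(\Theta)$. By the Cameron--Martin and Bayes formulas, $\mu_t$ is the conditional law of $\Theta$ given $(\xi_s,s\le t)$.

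Under $\Q_\theta$, the process $V_t=-\sqrt2B_t\cdot\theta$ is a Brownian motion of variance $2$, and
\begin{equation}\label{eq:expI}
e^{-I_t}=\int\exp\big(\sqrt2B_t\cdot(\theta'-\theta)-t|\theta'-\theta|^2\big)\,\nu(\dd\theta')
\end{equation}
is a martingale with mean one. By It\^o's formula,
\begin{equation}\label{eq:dI}
I_t=\int_0^t|b_s-\theta|^2\dd s-\sqrt2\int_0^t(b_s-\theta)\cdot\dd B_s .
\end{equation}
Set
\[
\phi_\theta(t)=\Q_\theta[I_t],\qquad\Phi_\theta(t)=\log\Q_\theta[e^{I_t}],\qquad\varepsilon_\nu(t)=\Q\big[|b_t-\Theta|^2\big]=\Q[q_t].
\]
Then $\phi_\theta$ is non-decreasing and $0\le\phi_\theta\le\Phi_\theta$. The number $\varepsilon_\nu(t)$ is the least mean square error of an estimator of $\Theta$ based on $(\xi_s,s\le t)$, so it is non-increasing in $t$. Averaging \eqref{eq:dI} gives Duncan's identity \cite{Dun}:
\begin{equation}\label{eq:duncan}
\Q[I_t]=\int\phi_\theta(t)\,\nu(\dd\theta)=\int_0^t\varepsilon_\nu(s)\,\dd s .
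\end{equation}
Let $\calB(\theta,r)$ be the closed ball of centre $\theta$ and radius $r$.

\begin{lemma}\label{lem:exp}
For all $t,r>0$,
\begin{gather}
\Phi_\theta(t)\le2tr^2-\log\nu(\calB(\theta,r)),\label{eq:ball}\\
\Q_\theta[e^{I_t}]\le e^{\phi_\theta(2t)}\qquad\text{and}\qquad\Q_\theta[e^{-I_t/2}]\le e^{-\phi_\theta(t/2)/2}.\label{eq:hyper}
\end{gather}
\end{lemma}

\begin{proof}
Restrict the integral \eqref{eq:expI} to $\calB(\theta,r)$ and use Jensen's inequality. If $\bar\theta$ is the barycentre of $\nu$ on this ball, we get
\[
I_t\le-\log\nu(\calB(\theta,r))+tr^2-\sqrt2B_t\cdot(\bar\theta-\theta).
\]
Since $|\bar\theta-\theta|\le r$, this gives \eqref{eq:ball}.

For \eqref{eq:hyper} we use Borell's reverse hypercontractive inequality \cite{Bor}. Let $G,G'$ be standard Gaussian vectors, of finite or countable dimension, with cross-covariance $\varrho\,\mathrm{Id}$. If $F>0$, $p'<p<1$ and $\varrho^2\le(1-p)/(1-p')$, then $\|\E[F(G)|G']\|_{p'}\ge\|F(G)\|_p$, where $\|Y\|_0=\exp\E\log Y$. Now $e^{-I_{2s}}$ is a function of $B_{2s}$, its conditional mean given $B_s$ is $e^{-I_s}$, and $\varrho^2=1/2$ for this pair. Take $(p,p',s)=(0,-1,t)$ and $(p,p',s)=(1/2,0,t/2)$.
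\end{proof}

\subsection{Avoiding the barrier}

For $a\ge1$ set
\[
\tau=\inf\{t:U_t\le-a\},\qquad R_\theta(t)=\Q_\theta[U_t+a\,;\,\tau>t].
\]
Since $U=V+I$ is continuous, optional stopping and \eqref{eq:dI} give
\begin{equation}\label{eq:R}
R_\theta(t)=a+\Q_\theta\Big[\int_0^{t\wedge\tau}|b_s-\theta|^2\dd s\Big].
\end{equation}
In particular $R_\theta$ is non-decreasing and $1\le R_\theta(t)\le a+\Phi_\theta(t)$. For a deterministic barrier, the relation between such a quantity and the survival probability goes back to Novikov \cite{Nov}.

\begin{lemma}\label{lem:surv}
For all $t>0$ we have $\Q_\theta(\tau>t)\le200\,R_\theta(t)/\sqrt t$.
\end{lemma}

\begin{proof}
This is trivial for $t\le900$, so let $t>900$. On $\{\tau>t\}$, either $U_t+a>\sqrt t/10$ or $U_t-U_{t/2}\le\sqrt t/10$. The second case forces $V_t-V_{t/2}\le\sqrt t/5$ or $I_t-I_{t/2}\le-\sqrt t/10$. Since $e^{-I}$ is a martingale, the conditional probability of this given the past at time $t/2$ is at most $0.6+e^{-3}<2/3$. By Markov's inequality for the first case,
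\[
\Q_\theta(\tau>t)\le10R_\theta(t)/\sqrt t+\tfrac23\,\Q_\theta(\tau>t/2).
\]
As $10+\frac23\sqrt2\cdot200<200$, the claim follows by induction over dyadic intervals.
\end{proof}

\begin{proposition}\label{prop:barrier}
Suppose that $w(T)<\infty$. There is a constant $C$, depending only on $w(T)$, such that for every probability measure $\nu$ on $T$, all $a\ge1$ and all $t>0$,
\[
\Q[U_t+a\,;\,\tau>t]\le Ca\qquad\text{and}\qquad\Q(\tau>t)\le Ca/\sqrt t .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:surv} it is enough to prove the first bound. Talagrand's majorizing measure theorem \cite{Tal} provides a Borel probability measure $\mathfrak m$ on $\S$ with
\begin{equation}\label{eq:MM}
\sup_{\theta\in T}\int_0^2\sqrt{-\log\mathfrak m(\calB(\theta,r))}\,\dd r\le C .
\end{equation}
(If $d<\infty$, the uniform measure satisfies this with a constant depending on $d$.)

We first bound $\Phi_\theta$. For $k\ge0$ let $r_k=2^{1-k}$ and $l_k(\theta)=k-\log\mathfrak m(\calB(\theta,r_k))$, so that $l_0=0$. Set
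\[
M(\theta)=\sum_{k\ge0}e^{-k}\frac{\mathfrak m(\calB(\theta,r_k))}{\nu(\calB(\theta,2r_k))}\ge1,\qquad\Lambda(\theta)=1+\log M(\theta).
\]
If $\theta\in\calB(z,r)$ then $\calB(\theta,2r)\supset\calB(z,r)$. Hence
\[
\int\frac{\mathfrak m(\calB(\theta,r))}{\nu(\calB(\theta,2r))}\,\nu(\dd\theta)=\int\mathfrak m(\dd z)\int_{\calB(z,r)}\frac{\nu(\dd\theta)}{\nu(\calB(\theta,2r))}\le1,
\]
and $\nu(\Lambda)\le\nu(M)\le2$. By \eqref{eq:ball}, $\Phi_\theta(t)\le\Lambda(\theta)+8tr_k^2+l_k$ for every $k$. Choose the first $k$ with $8tr_k^2\le l_{k+1}$. Then $l_k=0$ or $l_k<8tr_{k-1}^2$, so
\[
\Phi_\theta(t)\le\Lambda(\theta)+u_\theta(t),\qquad\text{where}\quad u_\theta(t)=\sum_{k\ge0}\min(8tr_k^2,l_{k+1}).
\]
Since $\sum_n2^{-n/2}\min(2^nx,y)\le C\sqrt{xy}$, the bound \eqref{eq:MM} gives
\begin{equation}\label{eq:usum}
\sum_{n\ge0}2^{-n/2}u_\theta(2^n)\le C\sum_{k\ge0}r_k\sqrt{l_{k+1}}\le C\qquad(\theta\in T).
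\end{equation}

Next we derive a recursion for $R_\theta$. Let $t\ge1$. By \eqref{eq:R} and \eqref{eq:dI},
\[
R_\theta(2t)-R_\theta(t)\le\Q_\theta[I_{2t}-I_t\,;\,\tau>t].
\]
The inequality $x\le y+e^{x-y}$ gives
\[
I_{2t}-I_t\le\Phi_\theta(2t)+2\log t+t^{-1}\big(e^{I_{2t}-\Phi_\theta(2t)}+e^{-I_t}\big),
\]
and both exponentials have mean one. By Lemma~\ref{lem:surv},
\[
R_\theta(2t)\le R_\theta(t)\Big(1+200\,\frac{\Phi_\theta(2t)+2\log t}{\sqrt t}+\frac2t\Big).
\]
Let $n_0$ be the least integer with $2^{n_0}\ge\Lambda(\theta)^2$. By \eqref{eq:usum}, the product of the last factor over $t=2^n$, $n\ge n_0$, is at most $C$. Also by \eqref{eq:usum},
\[
R_\theta(2^{n_0})\le a+\Lambda(\theta)+u_\theta(2^{n_0})\le a+C\Lambda(\theta).
\]
Thus $\sup_tR_\theta(t)\le C(a+\Lambda(\theta))$, and we integrate against $\nu$.
\end{proof}

\subsection{Sets of infinite width}

The next lemma is not new: it can be deduced from \cite{Zad} and Fernique's upper bound. We include a short direct proof, by the chaining of mutual information introduced in \cite{AAV,ZTL}.

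\begin{lemma}\label{lem:width}
If $w(T)=\infty$, there is a probability measure $\nu$ on $T$ such that $\int_0^\infty\varepsilon_\nu(t)\,t^{-1/2}\dd t=\infty$.
\end{lemma}

\begin{proof}
Let $F\subset T$ be finite and let $G$ be a standard Gaussian vector in its span, independent of $B$. Let $\Theta=\Theta(G)$ maximise $G\cdot\theta$ over $F$, and let $\nu$ be the law of $\Theta$. Write $\mathcal I(t)=\Q[I_t]$.

Given $(\xi_s,s\le t)$, the law of $G$ has density $e^{I_t(\Theta(\cdot))}$ with respect to the Gaussian measure. Let $\bar G_t$ be its mean. By Jensen's inequality, $z\cdot\bar G_t-\mu_t(I_t)\le|z|^2/2$ for every $z$. Taking $z=\bar G_t$ gives $\Q[|\bar G_t|^2]\le2\mathcal I(t)$. Since $\varepsilon_\nu$ is non-increasing, \eqref{eq:duncan} gives $\mathcal I(2t)\le2\mathcal I(t)$ and $\Q[|b_{2t}-b_t|^2]\le\varepsilon_\nu(t)\le\mathcal I(t)/t$. Therefore
\[
\Q[G\cdot(b_{2t}-b_t)]=\Q[\bar G_{2t}\cdot(b_{2t}-b_t)]\le2\mathcal I(t)/\sqrt t .
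\]
In $L^2$, $b_t$ tends to $\Theta$ as $t\to\infty$ and to a constant as $t\to0$. Summing over $t=2^n$, $n\in\mathbb Z$, we obtain
\[
w(F)=\Q[G\cdot\Theta]\le2\sum_{n\in\mathbb Z}2^{-n/2}\mathcal I(2^n)\le C\int_0^\infty\varepsilon_\nu(t)\,t^{-1/2}\dd t .
\]

Now choose finite sets $F_n\subset T$ with $w(F_n)\ge4^n$, let $\nu_n$ be the corresponding laws, and put $\nu=\sum_{n\ge1}2^{-n}\nu_n$. The description of $\varepsilon_\nu$ as a least mean square error shows that $\varepsilon_\nu\ge2^{-n}\varepsilon_{\nu_n}$ for each $n$. The lemma follows.
\end{proof}

\section{Multidimensional branching Brownian motion and convergence in \texorpdfstring{$L^1$}{L1}}\label{sec:BBM}

We write $V_t(j,\theta)$, $h_t(j)$, and so on, for the functionals of Section~\ref{sec:BM} evaluated on the trajectory of $j$. Set
\[
W_t(\theta)=\sum_{j\in\calN_t}e^{-V_t(j,\theta)},\qquad D_t(\theta)=\sum_{j\in\calN_t}V_t(j,\theta)e^{-V_t(j,\theta)}=\sqrt2Z_t(\theta),
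\]
and $D_\infty=\sqrt2Z_\infty$. The process $\nu(W_t)=\sum_jh_t(j)$ is a non-negative martingale. The many-to-one lemma \cite{HR} and the Cameron--Martin formula give, for $F\ge0$,
\begin{equation}\label{eq:m21}
\E\Big[\sum_{j\in\calN_t}e^{-V_t(j,\theta)}F(X_s(j),s\le t)\Big]=\Q_\theta[F(\xi_s,s\le t)].
\end{equation}

\subsection{One-dimensional results}

We use the following known facts about a fixed direction, which we omit from the notation. Facts (F2)--(F4) are collected in \cite[Section~1]{MP}, where time runs twice as slowly: our time $t$ is their time $2t$.
\begin{enumerate}
\item[(F1)] Almost surely $W_t\to0$ and $D_t\to D_\infty$. Under \eqref{H2}, $D_\infty>0$ a.s. on survival. Otherwise $D_\infty=0$ a.s. \cite{LS,Kyp,YR,MS}.
\item[(F2)] Under \eqref{H2}, $\sqrt{\pi t}\,W_t\to D_\infty$ in probability \cite{AS}.
\item[(F3)] Under \eqref{H2}, $x\P(D_\infty>x)\to1$ as $x\to\infty$. Under \eqref{H3}, $\E[D_\infty\wedge x]-\log x$ has a finite limit \cite[Chapter~2, Proposition~4.1]{Mai}.
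\item[(F4)] Under \eqref{H3}, $\frac{\sqrt t}{\log t}(D_\infty-D_t)\to-\frac1{2\sqrt\pi}D_\infty$ in probability \cite{MP}.
\end{enumerate}
By (F1) and the branching property, for each $t$ and $\theta$, almost surely,
\begin{equation}\label{eq:decomp}
D_\infty(\theta)=\sum_{j\in\calN_t}e^{-V_t(j,\theta)}D^j_\infty(\theta),
\end{equation}
where, given $\calG_t$, the functions $D_\infty^j$ are independent copies of $D_\infty$.

Assume \eqref{H2}, and for $h>0$ let
\[
\omega(h)=\E[e^{-hD_\infty(\theta)}],\qquad\psi=-\log\omega,\qquad\kappa(h)=h\,\omega''(h)/\omega(h).
\]
The function $\psi$ is concave and $\psi(0+)=0$. With $g(s)=\E[s^L]$, the function $\omega$ solves the travelling wave equation (see \cite{Kyp})
\begin{equation}\label{eq:wave}
h^2\omega''-h\omega'+\beta(g(\omega)-\omega)=0 .
\end{equation}
Integration by parts gives
\begin{align*}
1-\omega(h)&=h^2\int_0^\infty e^{-hx}\,\E[D_\infty\wedge x]\,\dd x,\\
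\omega''(h)&=\int_0^\infty(2-hx)e^{-hx}\,x\P(D_\infty>x)\,\dd x .
\end{align*}
By (F3) it follows that, as $h\to0$,
\begin{equation}\label{eq:psi}
\psi(h)\sim h\log(1/h)\qquad\text{and}\qquad\kappa(h)\to1 .
\end{equation}
Under \eqref{H3} there is a constant $c_0$ such that
\begin{equation}\label{eq:psi3}
\psi(h)=h\big(\log(1/h)+c_0+o(1)\big).
\end{equation}
The function $\kappa$ is positive and continuous. It is bounded, because \eqref{eq:wave} gives $\kappa(h)\le\beta/h$.

We also need a form of Jeulin's lemma \cite{Jeu}.

\begin{lemma}\label{lem:jeulin}
Let $m$ be a $\sigma$-finite measure of infinite mass, and let $(Y_x)$ be a non-negative, jointly measurable process. If $c,\delta>0$ and $\P(Y_x\ge c)\ge\delta$ for all $x$, then $\P(\int Y\dd m=\infty)\ge\delta$.
\end{lemma}

\begin{proof}
Let $E=\{\int Y\dd m\le n\}$. Then $n\ge\int\E[Y_x;E]\,m(\dd x)$, and $\E[Y_x;E]\ge c(\P(E)+\delta-1)$. Hence $\P(E)\le1-\delta$. Let $n\to\infty$.
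\end{proof}

\subsection{Integrability of the limit}

For a probability measure $\nu$ and $a\ge1$, let
\[
E_a^s=\Big\{\sup_{t\le s}\nu(W_t)<e^a\Big\},\qquad E_a=E_a^\infty .
\]
Doob's inequality gives $\P(E_a)\ge1-e^{-a}$. On $E_a^s$, every particle satisfies $U_t(j)>-a$ for all $t\le s$.

\begin{proposition}\label{prop:finite}
If $w(T)<\infty$ and $\nu$ is a probability measure on $T$, then $\E[\nu(D_\infty);E_a]\le Ca$. In particular $\nu(D_\infty)<\infty$ a.s.
\end{proposition}

\begin{proof}
We have $V=U-I\le(U+a)+e^{-I}$ and $e^{-V}e^{-I}=h$. Thus, on $E_a$,
\[
\nu(D_t^+)\le\sum_{j\in\calN_t}h_t(j)(U_t(j)+a)\ind{U_s(j)>-a,\ s\le t}+\nu(W_t).
\]
By \eqref{eq:m21} and Proposition~\ref{prop:barrier}, the right side has mean at most $Ca+1$. We conclude by Fatou's lemma.
\end{proof}

\subsection{Two compensators}

From now on we assume \eqref{H2}. For a non-zero finite measure $\nu$, define
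\begin{gather*}
\Pi^\nu_t=\prod_{j\in\calN_t}\omega(h_t(j)),\qquad A_t=\int_0^t\sum_{j\in\calN_s}h_s(j)q_s(j)\,\dd s,\\
\widetilde A^\nu_t=\int_0^t\sum_{j\in\calN_s}\kappa(h_s(j))\,h_s(j)q_s(j)\,\dd s .
\end{gather*}

\begin{lemma}\label{lem:mult}
The process $\Pi^\nu$ is a supermartingale with values in $(0,1]$, and $\Pi^\nu\exp(\widetilde A^\nu)$ is a local martingale.
\end{lemma}

\begin{proof}
By \eqref{eq:dh} and It\^o's formula, the motion of a particle gives its factor $\omega(h)$ the drift $-h\omega'(h)+h^2|b|^2\omega''(h)$. Its branching gives the drift $\beta(g(\omega(h))-\omega(h))$. By \eqref{eq:wave} these add up to $-h^2q\,\omega''(h)=-\kappa(h)hq\,\omega(h)$. Hence $\Pi^\nu_t+\int_0^t\Pi^\nu_s\,\dd\widetilde A^\nu_s$ is a local martingale, and both claims follow.
\end{proof}

Let $\chi(x)=x+e^{-x}-1$. This function is non-negative and $|x|\le\chi(x)+1$. For a probability measure $\nu$ and $s\le t$, set
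\begin{equation}\label{eq:K}
K_{s,t}=\int\sum_{j\in\calN_t}e^{-V_t(j,\theta)}\chi\big(I_t(j,\theta)-I_s(j,\theta)\big)\,\nu(\dd\theta).
\end{equation}

\begin{lemma}\label{lem:entropy}
For each $s$, the process $(K_{s,t}-(A_t-A_s))_{t\ge s}$ is a right-continuous martingale started from $0$.
\end{lemma}

\begin{proof}
Right-continuity follows from dominated convergence. We have $e^{-V_t}\nu=h_t\mu_t$ and $\mu_t(e^{I_s-I_t})=1$, so $\chi(x)$ may be replaced by $x$ in \eqref{eq:K}. For $s\le r\le t$, split $I_t-I_s$ as $(I_r-I_s)+(I_t-I_r)$. The first part contributes $K_{s,r}$ to $\E[K_{s,t}|\calG_r]$, because $W(\theta)$ is a martingale. For the descendants of $i\in\calN_r$, the increment $I_t-I_r$ is the functional $I_{t-r}$ of the shifted path, computed with $\mu_r(i)$ in place of $\nu$. Hence \eqref{eq:m21} and \eqref{eq:duncan} give
\[
\E[K_{s,t}-K_{s,r}|\calG_r]=\sum_{i\in\calN_r}h_r(i)\int_0^{t-r}\varepsilon_{\mu_r(i)}(u)\,\dd u=\E[A_t-A_r|\calG_r].\qedhere
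\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dich}}

\begin{proposition}\label{prop:conv}
Let $\nu$ be a probability measure such that $\nu(D_\infty)<\infty$ a.s. Then a.s. $A_\infty<\infty$, $D_t\to D_\infty$ in $L^1(\nu)$, and $\Pi_t^{\lambda\nu}\to e^{-\lambda\nu(D_\infty)}$ for every $\lambda>0$.
\end{proposition}

\begin{proof}
For any probability measure $\mu$, Jensen's inequality gives $\E[e^{-h\mu(D_\infty)}]\le\omega(h)$. By \eqref{eq:decomp}, $\E[e^{-\lambda\nu(D_\infty)}|\calG_t]\le\Pi_t^{\lambda\nu}$. Letting $t\to\infty$, we find that a.s., for all rational $\lambda>0$,
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\sum_{j\in\calN_t}\psi(\lambda h_t(j))\le\lambda\nu(D_\infty).
\end{equation}
Every $h_t(j)$ is at most $W^*=\sup_t\nu(W_t)<\infty$. By concavity, $\psi(\lambda h_t(j))\ge h_t(j)\psi(\lambda W^*)/W^*$. Hence
\[
\limsup_{t\to\infty}\nu(W_t)\le\nu(D_\infty)\frac{\lambda W^*}{\psi(\lambda W^*)}.
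\]
Letting $\lambda\to0$ and using \eqref{eq:psi}, we get $\nu(W_t)\to0$ a.s. In particular $\max_jh_t(j)\to0$. Put $H_t=\sum_jh_t(j)U_t(j)$. Then \eqref{eq:psi} and \eqref{eq:limsup} give
\begin{equation}\label{eq:H}
\limsup_{t\to\infty}H_t\le\nu(D_\infty).
\end{equation}

The non-negative local martingale $\Pi^\nu\exp(\widetilde A^\nu)$ has a finite limit, and $\liminf\Pi_t^\nu>0$ by \eqref{eq:limsup}. So $\widetilde A^\nu_\infty<\infty$. Since $\kappa$ is bounded away from $0$ on $(0,W^*]$, we obtain $A_\infty<\infty$.

We now show that
\[
J_t:=\int\sum_{j\in\calN_t}e^{-V_t(j,\theta)}|I_t(j,\theta)|\,\nu(\dd\theta)\longrightarrow0\qquad\text{a.s.}
\]
For $t\ge s$ and $n\ge1$ we have $J_t\le K_{s,t}+(n+1)\nu(W_t)+M^{s,n}_t$, where
\[
M_t^{s,n}=\int\sum_{j\in\calN_t}e^{-V_t(j,\theta)}|I_s(j,\theta)|\ind{|I_s(j,\theta)|>n}\,\nu(\dd\theta).
\]
This last process is a non-negative martingale in $t\ge s$. Its mean $\Q[|I_s|;|I_s|>n]$ tends to $0$ as $n\to\infty$. By Doob's inequality, $\limsup_tJ_t\le\sup_{t\geq s}K_{s,t}$ a.s. Stop the martingale of Lemma~\ref{lem:entropy} when $A_t-A_s$ reaches $\delta$, and apply Doob's inequality to the stopped submartingale $K_{s,\cdot}$. This gives, for $\epsilon,\delta>0$,
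\[
\P\Big(\sup_{t\ge s}K_{s,t}>\epsilon\Big)\le\frac\delta\epsilon+\P(A_\infty-A_s\ge\delta).
\]
Letting $s\to\infty$ and then $\delta\to0$ proves that $J_t\to0$.

For large $t$ all the $U_t(j)$ are positive. Since $V=U-I$, we then have
\[
\nu(|D_t|)\le H_t+J_t\qquad\text{and}\qquad|\nu(D_t)-H_t|\le J_t .
\]
By \eqref{eq:H}, $\limsup\nu(|D_t|)\le\nu(D_\infty)$. As $D_t\to D_\infty$ $\nu$-a.e., Scheff\'e's lemma gives convergence in $L^1(\nu)$. It follows that $H_t\to\nu(D_\infty)$, and \eqref{eq:psi} gives $-\log\Pi_t^{\lambda\nu}\to\lambda\nu(D_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
We may assume that $\nu$ is a probability measure. Let $p=\P(\nu(D_\infty)<\infty)$, and consider \eqref{eq:decomp} at $t=1$. Condition on the genealogy up to time $1$ and on the functions $D^j_\infty$. Each $V_1(j,\theta)$ is then Gaussian, with a law that does not depend on $\theta$. If $\nu(D_\infty^j)=\infty$ for some $j$, we apply Lemma~\ref{lem:jeulin} with $m=D_\infty^j\nu$, $Y_\theta=e^{-V_1(j,\theta)}$ and $\delta$ arbitrarily close to $1$. It shows that $\nu(D_\infty)=\infty$ a.s. Therefore $p\le\E[p^{\#\calN_1}]$.

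This forces either $p=1$, or $p$ to be at most the extinction probability. In the first case Proposition~\ref{prop:conv} applies. In the second, $\nu(D_\infty)=\infty$ a.s. on survival, since $D_\infty=0$ on extinction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:nec}
If $\nu$ is a probability measure and $\nu(D_\infty)<\infty$ a.s., then $\int_0^\infty\varepsilon_\nu(t)\,t^{-1/2}\dd t<\infty$.
\end{proposition}

\begin{proof}
Let $\rho=\inf\{t:A_t\ge k\}$. By Lemma~\ref{lem:entropy} and optional stopping, $\E[K_{s,t};\rho=\infty]\le\E[A_{t\wedge\rho}-A_{s\wedge\rho}]$. Summing over $(s,t)=(2^{n-3},2^n)$ gives at most $3k$. Since $A_\infty<\infty$ by Proposition~\ref{prop:conv}, we deduce that
\begin{equation}\label{eq:Ksum}
\sum_{n\ge3}K_{2^{n-3},2^n}<\infty\qquad\text{a.s.}
\end{equation}

Let $t=2^n$ and $\delta_n(\theta)=\phi_\theta(t/2)-\phi_\theta(t/4)$. By \eqref{eq:hyper} and Markov's inequality, each of the events
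\[
\{I_t\le\phi_\theta(t/2)-2\log t\}\qquad\text{and}\qquad\{I_{t/8}\ge\phi_\theta(t/4)+\log t\}
\]
has $\Q_\theta$-probability at most $1/t$. Define
\[
Y_{n,\theta}=\sqrt t\sum_{j\in\calN_t}e^{-V_t(j,\theta)}\ind{I_t(j,\theta)-I_{t/8}(j,\theta)\ge\delta_n(\theta)-3n}.
\]
By \eqref{eq:m21}, $\E[\sqrt t\,W_t(\theta)-Y_{n,\theta}]\le2/\sqrt t$. By (F1) and (F2), there are $c>0$ and $n_1$ such that $\P(Y_{n,\theta}\ge c)\ge c$ for all $n\ge n_1$ and all $\theta$. Since $\chi(x)\ge(x-1)^+$,
\[
K_{2^{n-3},2^n}\ge\int Y_{n,\theta}\,2^{-n/2}\big(\delta_n(\theta)-3n-1\big)^+\nu(\dd\theta).
\]
Apply Lemma~\ref{lem:jeulin} on the space of pairs $(n,\theta)$. In view of \eqref{eq:Ksum}, it gives $\sum_n2^{-n/2}\nu((\delta_n-3n-1)^+)<\infty$, and so $\sum_n2^{-n/2}\nu(\delta_n)<\infty$. Finally $\nu(\delta_n)=\int_{2^{n-2}}^{2^{n-1}}\varepsilon_\nu(s)\,\dd s$ by \eqref{eq:duncan}, and $\varepsilon_\nu\le1$.
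\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (a) holds, then $\nu(Z_\infty)<\infty$ by Proposition~\ref{prop:finite}, and convergence in $L^1(\nu)$ follows from Proposition~\ref{prop:conv}. By (F1) and Fubini's theorem, a.s. on survival $Z_\infty>0$ $\nu$-a.e. This proves (b).

If \eqref{H2} fails, (F1) and Fubini's theorem give $\nu(Z_\infty)=0$ a.s. If \eqref{H2} holds and $w(T)=\infty$, take the measure $\nu$ of Lemma~\ref{lem:width}. By Proposition~\ref{prop:nec}, $\nu(Z_\infty)$ is not a.s. finite. By Theorem~\ref{thm:dich} it is a.s. infinite on survival. In both cases (b) fails.
\end{proof}

\section{Rate of convergence in finite dimension}\label{sec:rate}

In this section $2\le d<\infty$, $\alpha=(d-1)/2$, and \eqref{H3} holds. The symbols $h_t,U_t,I_t,\mu_t$ refer to $\nu=\sigma$. The objects $\Q$, $\tau$ and $E_a^s$ are those of the probability measure $\sigma/\sigma(\S)$; this normalisation only shifts $U_t$ and $I_t$ by a constant. Constants may depend on $d$, $a$, the law of $L$ and the test function. Since $\P(E_a)\to1$ as $a\to\infty$, convergence in probability may be checked on each $E_a$. We write $o_\P(1)$ for a term that tends to $0$ in probability.

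By \eqref{eq:m21}, for $F\ge0$,
\begin{equation}\label{eq:first}
\E\Big[\sum_{j\in\calN_t}h_t(j)F(X_t(j))\,;\,E_a^t\Big]\le C\,\Q[F(\xi_t)\,;\,\tau>t].
\end{equation}
Proposition~\ref{prop:barrier} and rotation invariance then give, for every $\theta$,
\begin{equation}\label{eq:Wbound}
\Q_\theta(\tau>t)\le Ct^{-1/2}\qquad\text{and}\qquad\E[W_t(\theta);E_a^t]\le Ct^{-1/2}.
\end{equation}

If a particle is at $x=\sqrt2ru$ at time $t$, with $r\ge0$ and $u\in\S$, then $\sqrt2x\cdot\theta=2r-r|\theta-u|^2$. Hence
\begin{equation}\label{eq:N}
h_t=e^{2r-2t}N(r),\qquad N(r):=\int e^{-r|\theta-u|^2}\sigma(\dd\theta)\sim(\pi/r)^\alpha\quad(r\to\infty).
\end{equation}
Moreover $I_t=i_x$ and $\mu_t=\mu^x$, where
\[
i_x(\theta)=-\log N(r)-r|\theta-u|^2,\qquad\mu^x=e^{i_x}\sigma .
\]

\subsection{The additive martingale}

We need a quantitative version of (F2), with an error bound in mean. As in \cite{BM,MP}, we use a barrier that starts at an intermediate time.

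\begin{lemma}\label{lem:SH}
For every $\theta$ and all large $t$,
\[
\E\big[\,|\sqrt{\pi t}\,W_t(\theta)-D_{t^{9/10}}(\theta)|\,;\,E_a\big]\le Ct^{-1/20}.
\]
Consequently $\|\sqrt{\pi t}\,W_t-D_\infty\|_{L^1(\sigma)}\to0$ in probability.
\end{lemma}

\begin{proof}
The second claim follows from the first and Theorem~\ref{thm:main}. Omit $\theta$, and set $s=t^{9/10}$ and $\gamma=t^{2/5}$. Let $W_t^y$ be the part of $W_t$ carried by particles with $V_r(j)>y$ for all $r\in[s,t]$. By \eqref{eq:m21} and the reflection principle,
\[
\E[W_t^y|\calG_s]=\sum_{i\in\calN_s}e^{-V_s(i)}\Psi(V_s(i)-y),\qquad\Psi(x)=\P\big(\sqrt{2(t-s)}\,|G_1|<x\big),
\]
where $G_1$ is standard normal.

On $E_a$, formula \eqref{eq:N} shows that $V_r(j)\ge-C\log(2+r)$ for all $r$ and $j$. So $W_t=W_t^{-\gamma}$ on $E_a$ when $t$ is large. Since $\Psi$ is $Ct^{-1/2}$-Lipschitz, \eqref{eq:Wbound} gives
\begin{align*}
\sqrt t\,\E[W_t-W_t^\gamma;E_a]&\le\sqrt t\,\E[W_t^{-\gamma}-W_t^\gamma;E_a^s]\\
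&\le C\gamma\,\E[W_s;E_a^s]\le Ct^{-1/20}.
\end{align*}

Next, for $-\gamma<v\le t^{7/15}$, Taylor's formula gives
\[
|\sqrt{\pi t}\,\Psi(v-\gamma)-v|\le C\big(\gamma+|v|s/t+|v|^3/t\big)\le C\gamma .
\]
By \eqref{eq:m21} and the Gaussian tail of $V_s$, the particles with $V_s(i)>t^{7/15}$ contribute at most $Ce^{-ct^{1/30}}$ in mean, both to $D_s$ and to $\sqrt t\,\E[W_t^\gamma|\calG_s]$. Thus, by \eqref{eq:Wbound} again,
\[
\E\big[\,|\sqrt{\pi t}\,\E[W_t^\gamma|\calG_s]-D_s|\,;\,E_a\big]\le Ct^{-1/20}.
\]

It remains to compare $W_t^\gamma$ with its conditional mean. Let $\widehat W_t$ be obtained from $W_t^\gamma$ by deleting the descendants of all branchings in $[s,t]$ with more than $e^{\gamma/2}$ children. This multiplies the conditional mean by $\exp(-\beta(t-s)\E[L;L>e^{\gamma/2}])$, which is at least $1-Ct\gamma^{-3}$ by \eqref{H3}. Hence
\[
\sqrt t\,\E[W_t^\gamma-\widehat W_t;E_a^s]\le Ct^{3/2}\gamma^{-3}s^{-1/2}=Ct^{-3/20}.
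\]
A particle at level $v$ contributes at most $e^{-v}\ind{v>\gamma}$ in mean to $\widehat W_t$. By the many-to-two lemma \cite{HR}, the contribution of $i\in\calN_s$ therefore has conditional second moment at most
\[
e^{-\gamma}e^{-V_s(i)}\big(1+\beta t\,\E[L^2;L\le e^{\gamma/2}]\big)\le Cte^{-\gamma/2}e^{-V_s(i)}.
\]
These contributions are conditionally independent, so $\E[\mathrm{Var}(\widehat W_t|\calG_s)]\le Cte^{-\gamma/2}$. We conclude that
\[
\sqrt t\,\E\big[\,|W_t^\gamma-\E[W_t^\gamma|\calG_s]|\,;\,E_a^s\big]\le Ct^{-3/20}.\qedhere
\]
\end{proof}

\subsection{Expansion of the multiplicative martingale}

Fix a bounded measurable function $f\ge0$ which is not a.e. zero. For a particle at $x$, the quantities $h$ and $hq$ associated with $\nu=f\sigma$ are respectively
\[
h^f=h\,\mu^x(f)\qquad\text{and}\qquad h\,v^x(f),\quad\text{where }v^x(f)=\min_{z\in\R^d}\mu^x(f\,|\cdot-z|^2).
\]
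Put $k(t)=\alpha(\log(t/\pi)-1)$. With $h_t$ given by \eqref{eq:N}, define
\begin{multline*}
\eta(t,x)=|\mu^x(fi_x)-k(t)\mu^x(f)|+|\mu^x(f)\log\mu^x(f)-\mu^x(f\log f)|\\
+|t\,v^x(f)-\alpha\mu^x(f)|+\ind{h_t>1/t}.
\end{multline*}

\begin{lemma}\label{lem:eta}
As $t\to\infty$, $\E\big[\sum_{j\in\calN_t}h_t(j)\eta(t,X_t(j))\,;\,E_a\big]=o(t^{-1/2})$.
\end{lemma}

\begin{proof}
By \eqref{eq:first} it suffices to show that $\Q[\eta(t,\xi_t);\tau>t]=o(t^{-1/2})$. Write $\xi_t=\sqrt2ru$. The event $|r-t|>t^{2/3}$ has probability at most $Ce^{-ct^{1/3}}$, and $\eta(t,x)\le C(t+|x|)$, so this event is negligible.

Suppose that $|r-t|\le t^{2/3}$ and $t\to\infty$. Under $\mu^x$, the vector $\sqrt r(\theta-u)$ converges, with all its moments, to a centred Gaussian vector in $u^\perp$ with covariance $\frac12\mathrm{Id}$. The mean square norm of this limit is $\alpha$. The density of $\mu^x$ is at most $Cr^\alpha e^{-r|\theta-u|^2}$, so at every Lebesgue point $u$ of $f$,
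\[
\mu^x\big((1+r|\cdot-u|^2)\,|f-f(u)|\big)\longrightarrow0 .
\]
Together with \eqref{eq:N}, this shows that the first three terms of $\eta$ tend to $0$ for a.e. $u$. They are also bounded uniformly in $u$. By dominated convergence their average over $u$ tends to $0$, uniformly in $|r-t|\le t^{2/3}$. Under $\Q$, the direction $u$ is uniform and independent of $(r,\tau)$. By \eqref{eq:Wbound}, these three terms contribute $o(t^{-1/2})$.

On $\{h_t>1/t,\ \tau>t\}$ we have $|U_t|\le C\log t$. By \eqref{eq:expI}, and by \eqref{eq:ball} with radius $t^{-1/2}$, we have $\Q_\theta(|I_t|>C\log t)\le C/t$. Thus the last term contributes at most
\[
C/t+\Q_\theta(\tau>t/2,\ |V_t|\le C\log t)\le C(\log t)/t,
\]
by \eqref{eq:Wbound} and the independence of $V_t-V_{t/2}$ from the past.
\end{proof}

We now fix $\nu=\sqrt tf\sigma$, and abbreviate $\Pi^{\nu}_s$ and $\widetilde A^{\nu}_s$ to $\Pi_s(f)$ and $\widetilde A_s$. Note that they depend on $t$.

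\begin{lemma}\label{lem:expand}
As $t\to\infty$,
\begin{align}
-\log\Pi_t(f)&=\sqrt t\,\big\langle D_t+(k(t)+c_0-\tfrac12\log t)W_t,f\big\rangle\notag\\
&\qquad-\sqrt t\,\langle W_t,f\log f\rangle+o_\P(1),\label{eq:expPi}\\
\widetilde A_\infty-\widetilde A_t&=2\alpha\sqrt t\,\langle W_t,f\rangle+o_\P(1).\label{eq:expA}
\end{align}
\end{lemma}

\begin{proof}
The last term of $\eta$ and Lemma~\ref{lem:eta} show that $\sqrt t\max_jh_t(j)=o_\P(1)$. Since $\sqrt t\langle W_t,1\rangle$ is tight, \eqref{eq:psi3} gives
\[
-\log\Pi_t(f)=\sqrt t\sum_{j\in\calN_t}h^f_t(j)\big(-\log h_t^f(j)-\tfrac12\log t+c_0\big)+o_\P(1).
\]
For a particle at $x$ we have $-\log h^f=V(\theta)+i_x(\theta)-\log\mu^x(f)$ for every $\theta$. Integrating against $e^{-V}f\sigma$,
\[
-h^f\log h^f=\langle Ve^{-V},f\rangle+h\big(\mu^x(fi_x)-\mu^x(f)\log\mu^x(f)\big).
\]
The last bracket equals $\mu^x(k(t)f-f\log f)$ up to an error at most $\eta(t,x)$. Summing over the particles and using Lemma~\ref{lem:eta} proves \eqref{eq:expPi}.

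Next,
\[
\widetilde A_\infty-\widetilde A_t=\sqrt t\int_t^\infty\sum_{j\in\calN_s}\kappa\big(\sqrt t\,h_s^f(j)\big)\,h_s(j)\,v^{X_s(j)}(f)\,\dd s .
\]
Let $\epsilon_t=\sup\{|\kappa(h)-1|:h\le\|f\|_\infty/\sqrt t\}$, which tends to $0$. Since $\kappa$ is bounded, for a particle at $x$ at time $s\ge t$,
\[
\big|s\,\kappa(\sqrt t\,h_s^f)\,v^x(f)-\alpha\mu^x(f)\big|\le C(\eta(s,x)+\epsilon_t).
\]
By Lemma~\ref{lem:eta} and \eqref{eq:Wbound}, and then by Lemma~\ref{lem:SH},
\begin{align*}
\widetilde A_\infty-\widetilde A_t&=\alpha\sqrt t\int_t^\infty\langle W_s,f\rangle\frac{\dd s}s+o_\P(1)\\
&=\frac{\alpha\sqrt t}{\sqrt\pi}\int_t^\infty\langle D_{s^{9/10}},f\rangle\frac{\dd s}{s^{3/2}}+o_\P(1).
\end{align*}
By Theorem~\ref{thm:main} this converges in probability to $2\alpha\pi^{-1/2}\langle D_\infty,f\rangle$. So does $2\alpha\sqrt t\langle W_t,f\rangle$, by Lemma~\ref{lem:SH}.
\end{proof}

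\begin{proposition}\label{prop:laplace}
Let $c_d=2c_0+\log2+(d-1)(1-\log\pi)$, and for bounded measurable $f$ set
\[
\Gamma_t(f)=\sqrt t\,\Big\langle Z_\infty-Z_t-\frac{(d-2)\log t+c_d}{2\sqrt2}\,W_t,\ f\Big\rangle .
\]
If $f\ge0$, then $\E[e^{-\Gamma_t(f)}|\calG_t]\to\exp(\pi^{-1/2}\langle Z_\infty,f\log f\rangle)$ in probability.
\end{proposition}

\begin{proof}
We may assume that $f$ is not a.e. zero. Put $\mathfrak a_t=2\alpha\sqrt t\langle W_t,f\rangle$, which is tight and $\calG_t$-measurable. For $s\in[t,\infty]$ let
\[
Y_s=\frac{\Pi_s(f)}{\Pi_t(f)},\qquad\Delta_s=\widetilde A_s-\widetilde A_t-\mathfrak a_t,\qquad\rho=\inf\{s\ge t:\Delta_s\ge1\}.
\]
By Proposition~\ref{prop:conv}, $\Pi_\infty(f)=e^{-\sqrt t\langle D_\infty,f\rangle}$. Conditionally on $\calG_t$, the local martingale $Ye^\Delta$ of Lemma~\ref{lem:mult} is bounded up to time $\rho$. Hence
\[
\E[Y_\rho e^{\Delta_\rho}|\calG_t]=e^{-\mathfrak a_t}.
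\]
By \eqref{eq:expA}, $\P(\rho<\infty)\to0$ and $\Delta_\rho=o_\P(1)$; also $\Delta_\rho\le1$.

Since $\omega(h)^2\le\omega(2h)$, we have $\Pi_s(f)^2\le\Pi_s(2f)$, and the right side is a bounded supermartingale. For $\zeta=\rho$ and for $\zeta=\infty$, this and \eqref{eq:expPi} give
\[
\E[Y_\zeta^2|\calG_t]\le\frac{\Pi_t(2f)}{\Pi_t(f)^2}=\exp\big(2\log2\cdot\sqrt t\langle W_t,f\rangle+o_\P(1)\big),
\]
which is tight. By the conditional Cauchy--Schwarz inequality,
\[
\big|\E[Y_\infty|\calG_t]-e^{-\mathfrak a_t}\big|\le\E\big[Y_\rho|e^{\Delta_\rho}-1|+(Y_\rho+Y_\infty)\ind{\rho<\infty}\,\big|\,\calG_t\big]=o_\P(1).
\]
Thus $\log\E[e^{-\sqrt t\langle D_\infty,f\rangle}|\calG_t]=\log\Pi_t(f)-\mathfrak a_t+o_\P(1)$. Note that
\[
k(t)+c_0-\tfrac12\log t+2\alpha=\tfrac12\big((d-2)\log t+c_d-\log2\big).
\]
We now replace $f$ by $f/\sqrt2$ and use \eqref{eq:expPi}. This yields
\[
\log\E[e^{-\Gamma_t(f)}|\calG_t]=\sqrt{t/2}\,\langle W_t,f\log f\rangle+o_\P(1),
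\]
and Lemma~\ref{lem:SH} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{proof}[Proof of \eqref{eq:fluct}]
By linearity it is enough to treat bounded functions $f_1,\dots,f_n\ge0$. Apply Proposition~\ref{prop:laplace} to $\sum_i\lambda_if_i$, for all rational $\lambda\in(0,\infty)^n$. Any sequence of times tending to infinity has a subsequence along which these countably many convergences hold a.s. By convexity, along this subsequence, the Laplace transform of the conditional law of $(\Gamma_t(f_i))_i$ given $\calG_t$ converges on all of $(0,\infty)^n$. The limit is the Laplace transform of the conditional law of $(\mathcal S(f_i))_i$.

After exponential tilting by one fixed $\lambda$, the continuity theorem for moment generating functions applies. It shows that the conditional laws converge vaguely, and hence weakly, since the limit is a probability measure. Consequently
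\[
\E\big[Y\,F((\Gamma_t(f_i))_i)\big]\longrightarrow\E\big[Y\,F((\mathcal S(f_i))_i)\big]
\]
for every bounded continuous $F$ and every bounded $Y$ measurable with respect to some $\calG_s$. By approximation the same holds for bounded $\calG_\infty$-measurable $Y$. This is convergence in law jointly with the BBM.

In particular $\Gamma_s(f)$ is tight, and therefore so is $\frac{\sqrt s}{\log s}\langle D_\infty-D_s,f\rangle$. Taking $s=t^{9/10}$ and using Lemma~\ref{lem:SH}, we get
\[
(\log t)\,\langle\sqrt{\pi t}\,W_t-D_\infty,f\rangle=o_\P(1).
\]
We may thus replace $\sqrt t\,W_t$ by $\sqrt{2/\pi}\,Z_\infty$ in $\Gamma_t(f)$, which gives \eqref{eq:fluct}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:L1rate}]
Let $x_t=\frac{\sqrt t}{\log t}(D_\infty-D_t)$ and $y=\frac1{2\sqrt\pi}D_\infty$, viewed as functions on $\S$. By \eqref{eq:fluct}, $\sigma(x_t)\to(d-2)\sigma(y)$ in probability. Since $|x_t|=x_t+2x_t^-$, it is enough to show that $x_t^-\to y$ in $L^1(\sigma)$ in probability.

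By (F4), $x_t^-(\theta)\to y(\theta)$ in probability for each $\theta$. By Proposition~\ref{prop:finite}, $y$ is integrable on $E_a\times\S$. Dominated convergence gives $\sigma((y-x_t^-)^+)=o_\P(1)$.

For the other direction, \eqref{eq:psi3} and the positivity of $\psi$ provide a constant $C$ such that $\psi(h)\ge h(\log(1/h)-C)$ for all $h>0$. In a fixed direction, put
\[
\Xi_t=D_t-D_\infty-(\tfrac12\log t+C)W_t .
\]
By \eqref{eq:decomp}, $\E[e^{-\sqrt tD_\infty}|\calG_t]=\exp(-\sum_j\psi(\sqrt te^{-V_t(j)}))$, so that $\E[e^{\sqrt t\,\Xi_t}]\le1$. Hence $\E[\Xi_t^+]\le t^{-1/2}$. Finally,
\[
x_t^-\le\Big(\frac12+\frac C{\log t}\Big)\sqrt t\,W_t+\frac{\sqrt t}{\log t}\,\Xi_t^+ .
\]
By Lemma~\ref{lem:SH}, the right side converges to $y$ in $L^1(\sigma)$ in probability. Thus $\sigma((x_t^--y)^+)=o_\P(1)$.
\end{proof}

\end{document}
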